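\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Opt}{{\rm Opt}}
\newcommand{\Mon}{{\rm Mon}}

\begin{document}

\centerline{{\bf Monge problems depending on a parameter:}}
\centerline{{\bf Borel solutions in the plane and their absence in space}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We ask whether the existence of an optimal Monge mapping is a Borel property of the marginals
and whether such mappings can be chosen Borel measurably in a parameter.
For the distance cost and the quadratic cost on $\R^d$ both answers are positive exactly when $d\le 2$.
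In the plane we obtain a necessary and sufficient condition for existence, with no regularity
assumptions on the marginals: an optimal mapping exists if and only if there are optimal plans arbitrarily close
to graphs. In $\R^3$ every Souslin subset of $[0,1]$ is the set of those $t$ for which the Monge problem
with a fixed initial measure and the target $(1-t)\nu_0+t\nu_1$ is solvable, where $\nu_0$ and $\nu_1$ are explicit
measures on two segments. There is also a family of this form that is solvable for all~$t$, but
has no Borel selection of solutions.

\section{Introduction}

Given Borel probability measures $\mu$ and $\nu$ on $\R^d$ and a continuous cost function $h\ge 0$
on $\R^d\times\R^d$, the Monge problem asks for a mapping $T$ that takes $\mu$ to $\nu$ and minimizes the integral
$$
\int h(x,T(x))\,\mu(dx).
$$
In the Kantorovich problem one minimizes the integral of $h$ over the set $\Pi(\mu,\nu)$ of all measures with projections
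$\mu$ and~$\nu$. The minimizing measures are called optimal plans. We say that the Monge problem is {\it solvable}
if some optimal plan is concentrated on the graph of a Borel mapping, and we call this mapping optimal.
For atomless $\mu$ this is the same as the attainability of the Monge infimum, see~\cite{Pr}.

Optimal plans always exist, while optimal mappings may not. The classical existence theorems give sufficient conditions,
such as the absolute continuity of~$\mu$; see \cite{Br} and \cite{GM} for $h(x,y)=|x-y|^2$ and \cite{A}
for $h(x,y)=|x-y|$. In the quadratic case Gigli \cite{Gi} described the measures $\mu$ such that, for
every~$\nu$, the optimal plan is unique and lies on a graph. These results do not decide whether the problem is
solvable for a given pair of singular measures. The difficulty of this question is seen from the examples of
Laczkovich \cite{La} and Kun~\cite{Kun} of relations with finite sections that carry doubly stochastic measures, but
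contain no graphs of measure preserving mappings.

Let the marginals now depend on a parameter. For the Kantorovich problem the situation is well understood:
Bogachev and Malofeev \cite{BM} proved that optimal plans and their conditional measures can be chosen Borel measurable
in the parameter (for a fixed continuous cost see also~\cite{V}). Less is known about mappings. Fontbona, Gu\'erin and
M\'el\'eard \cite{FGM} obtained jointly measurable optimal mappings in the case where optimal plans are unique.
Toneian \cite{To} dropped the uniqueness by using the Jankov--von Neumann theorem, which gives optimality for
almost every value of the parameter with respect to a given measure. He also showed that for merely Borel costs
the Kantorovich minimum can fail to be Borel. Continuous dependence of unique solutions and of approximate solutions
was studied by Bogachev and Popova \cite{BP} and Popova~\cite{Po}. Two questions remain. Is the set of pairs
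$(\mu,\nu)$ with a solvable Monge problem Borel? If the problem is solvable for every value of the parameter, is there
a Borel family of solutions? The first question is a precise way of asking for a solvability criterion: any criterion
obtained by countably many operations from integrals against $\mu$ and $\nu$ or from transportation costs defines a Borel set.

We answer both questions for the two classical costs in all dimensions. In the plane the answers are positive
(Theorem~\ref{t-borel}). This follows from a criterion (Theorem~\ref{t-plane}): the Monge problem is solvable
precisely when the deviation of the conditional measures from Dirac measures has zero infimum on the set of optimal plans.
This deviation is only upper semicontinuous, so compactness does not ensure that the infimum is attained.
In $\R^3$ the answers are negative for every strictly increasing function of the distance (Theorem~\ref{t-space}).
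Along a straight segment of target measures, the solvability set can be an arbitrary Souslin set.
Thus, no Borel criterion exists in dimension three, and the Borel selection theorem of \cite{BM} has no analog for mappings.

We begin, in Section~3, with a problem on sets with prescribed conditional measures, which is behind the negative result.
The main results are stated in Section~4. Section~5 contains their proofs and the necessary lemmas.

\section{Notation and terminology}

For the facts from measure theory and descriptive set theory used below see \cite{B07} and~\cite{Ke}.
Lebesgue measure on $[0,1]$ is denoted by~$\lambda$, and $\mathcal{C}=\{0,1\}^{\mathbb N}$. A subset of a Polish space $Z$
is Souslin (analytic) if and only if it is the projection of a $G_\delta$-set $G\subset Z\times\mathcal{C}$.
We write $G_z=\{w\colon (z,w)\in G\}$. A Souslin set is called complete if every Souslin subset of $\mathcal{C}$ is its
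preimage under a continuous mapping. Such sets are not Borel. Souslin sets are measurable with respect to all Borel measures.
By the Jankov--von Neumann theorem, a Borel set in a product of Polish spaces contains the graph of a mapping that is
defined on its projection and is measurable with respect to the $\sigma$-algebra generated by Souslin sets.

Unless stated otherwise, measures are finite, nonnegative and Borel, and spaces of measures carry the weak topology.
The image of $\mu$ under $f$ is denoted by $\mu\circ f^{-1}$ and the variation norm by $\|\cdot\|$.
Let $\PP(\R^d)$ be the space of probability measures and let $\PP_p(\R^d)$ be its Borel subset consisting of measures
with finite moment of order~$p$. We shall use the following fact. If measures $\kappa_n$ on $\R^d\times\R^d$
converge weakly to $\kappa$ and their projections are dominated by a fixed measure, then their restrictions to
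any product of two Borel sets converge weakly to the restriction of~$\kappa$. To see this, approximate the two
indicator functions by continuous functions in $L^1$ of the dominating measure.

A measure $\sigma$ on $\R^d\times\R^d$ concentrated on the graph of a Borel mapping $x\mapsto y$ will be called a
{\it Monge measure}. Let $\varrho(y,z)=\min(1,|y-z|)$ and
$$
V(\sigma)=\inf_T\int \varrho(y,T(x))\,\sigma(dxdy),
$$
where $\inf$ is taken over continuous mappings $T\colon\R^d\to\R^d$. The function $V$ is upper semicontinuous.
By Luzin's theorem one can equally take all Borel mappings~$T$, so $V(\sigma)$ is the mean distance from the conditional
measures $\sigma^x$ to the set of Dirac measures. We have $V(\sigma)=0$ precisely when $\sigma$ is a Monge measure,
since in this case $T_n(x)\to y$ $\sigma$-a.e. for some sequence~$\{T_n\}$.

The set of optimal plans is denoted by $\Opt(\mu,\nu)$, and the set of Monge measures in it by $\Mon(\mu,\nu)$.
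The former set is compact and the latter is a $G_\delta$-set.

\section{Sets with prescribed conditional measures}

Let $m$ be a doubly stochastic measure on $[0,1]^2$, i.e., both projections of $m$ equal~$\lambda$. Points of the square
are written as $(a,b)$, and the conditional measures generated by the two coordinates are denoted by $m_a$ and~$m^b$.
For $t\in[0,1]$ let $r_t$ be the function on $[0,1]$ that equals $1/2$ on $[0,1/2)$ and takes the values
$$
1/3,\quad 2/3,\quad t,\quad 1-t
$$
on the next four intervals of length $1/8$. We call a Borel function $\theta\colon[0,1]^2\to[0,1]$ {\it $t$-admissible} if
$$
\int\theta\,dm_a=\frac12,\qquad \int\theta\,dm^b=r_t(b)\qquad\hbox{for almost all $a$ and $b$.}
$$
A set is called $t$-admissible if its indicator function is. If $m$ is Lebesgue measure on the square, then finding a set
with given measures of sections is the problem of Lorentz~\cite{Lo}, and such a set exists whenever a function
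exists, see~\cite{GKRS}. Singular measures behave quite differently.

\begin{theorem}\label{t-sets}
Let $G\subset[0,1]\times\mathcal{C}$ be a $G_\delta$-set. There exist a doubly stochastic measure~$m$, which is a countable
sum of multiples of length measures on segments, and rectangles $Q_n$ with $m(Q_n)>0$ such that, for every $t\in[0,1]$,

{\rm(i)} there is a $t$-admissible function{\rm;}

{\rm(ii)} the set of all sequences $\bigl(m(E\cap Q_n)/m(Q_n)\bigr)_{n\ge1}$ corresponding to $t$-admissible sets $E$
coincides with~$G_t$.
\end{theorem}

We first encode $G$ by functional equations. Let $\phi_0(s)=1-s$ and, for $j\ge1$, let $\phi_j$ be the transformation of $[0,1]$
that changes the $j$th binary digit. Up to a countable set, these are piecewise affine involutions preserving~$\lambda$.
Consider systems of the form
\begin{equation}\label{sys}
\sum_{i\colon e(i)=e}c_i\,u_{k(i)}(\gamma_i(s))=\rho_e\quad\hbox{for a.e. $s$},\qquad e=0,1,2,\ldots,
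\end{equation}
with unknown Borel functions $u_k\colon[0,1]\to\{0,1\}$, $k\in\mathbb N$. Here $i$ runs through a countable set,
each $\gamma_i$ is the identity or one of the~$\phi_j$, the coefficients $c_i$ are positive and sum to $1$ in every equation,
every unknown occurs in some equation, and
$$
\rho_0=t,\qquad \rho_e=1/3\quad\hbox{for $e\ge1$.}
$$

\begin{lemma}\label{l-sys}
For every $G_\delta$-set $G\subset[0,1]\times\mathcal{C}$ there are a system \eqref{sys} and indices $k_n$ such that, for
every~$t$, the following holds. In any solution the functions $u_{k_n}$ are a.e. constant, and the sequences of constants
obtained in this way form the set~$G_t$.
\end{lemma}

\begin{proof}
The set
$$
H=\Bigl\{g\in\mathcal{C}\colon \Bigl(\sum_{n\ge1}2^{-n}g_{2n},\,(g_{2n-1})_{n\ge1}\Bigr)\in G\Bigr\}
$$
is a $G_\delta$-set. Hence $H=\bigcap_{l\ge1}\bigcup_{j\ge1}K_{l,j}$, where each (possibly empty) set $K_{l,j}$ depends
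on finitely many coordinates. Take unknown functions $g_n$ and~$v_l$, write $g(s)=(g_n(s))_{n\ge1}$, and require
that for all $n,l,j\ge1$ and almost all $s$
\begin{gather}
g_n(s)=g_n(\phi_j(s)),\qquad v_l(s)\ne v_l(\phi_0(s)),\label{c1}\\
v_l(s)=v_l(\phi_j(s))\quad\hbox{or}\quad g(s)\in K_{l,j},\label{c2}\\
\sum_{n\ge1}2^{-n}g_{2n}(s)=t.\label{c3}
\end{gather}
By Kolmogorov's zero--one law, a function invariant under all $\phi_j$ with $j\ge1$ is a.e. constant. So $g$ is constant.
If $g\notin\bigcup_jK_{l,j}$ for some~$l$, then $v_l$ is constant by~\eqref{c2}, contrary to~\eqref{c1}. Thus, $g\in H$.
Conversely, let $g\in H$. For each $l$ pick $j$ with $g\in K_{l,j}$ and let $v_l(s)$ be the $j$th binary digit of~$s$.
Then \eqref{c1} and \eqref{c2} hold. Therefore, the sequences $(g_{2n-1})$ given by solutions to \eqref{c1}--\eqref{c3}
form the set~$G_t$.

We take \eqref{c3} for the equation with number $e=0$. Each condition in \eqref{c1} and \eqref{c2} involves finitely many bits.
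It is well known (see~\cite{Sch}) that such a condition is equivalent to the solvability, in auxiliary bits, of
finitely many equations $x+y+z=1$. Indeed, with auxiliary bits it becomes a conjunction of disjunctions of three
bits or their negations. The equation $o+o+o'=1$ forces $o=0$, the equation $x+\bar x+o=1$ produces the negation $\bar x$,
and the disjunction of $x,y,z$ is true exactly when the equations
$$
\bar x+x_1+x_2=1,\qquad x_2+y+x_3=1,\qquad x_3+x_4+\bar z=1
$$
are solvable. We regard the auxiliary bits of each condition as the values at $s$ of new unknown functions.
They can be chosen as functions of the finitely many original bits, hence Borel measurably.
It remains to divide the resulting equations by~$3$.
\end{proof}

The zero--one law serves here to express a condition that is not closed. A similar device, based on Baire category,
is used for Borel systems of linear equations by Greb\'{\i}k and Vidny\'anszky~\cite{GV}.

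\begin{proof}[Proof of Theorem~\ref{t-sets}]
Take the system from the lemma and set
$$
l_i=2^{-e(i)-1}c_i,\qquad d_k=\sum_{i\colon k(i)=k}l_i .
$$
Then $d_k>0$ and $\sum_kd_k=1$. Below $\epsilon\in\{0,1\}$ and countable sets are ignored. Partition $[0,1]$ into
intervals $A_{k,\epsilon}$ of length $d_k/2$. Partition the second copy of $[0,1]$ into intervals $B_k$ of length $d_k/2$,
which fill $[0,1/2]$, and intervals $C_{e,\epsilon}$ of length $2^{-e-3}$, placed so that $r_t=\rho_e$ on $C_{e,0}$
and $r_t=1-\rho_e$ on~$C_{e,1}$ for all~$t$. For an interval $J$ let $s\mapsto J(s)$ be its increasing affine parametrization by~$[0,1]$. Let
$$
R_{k,\epsilon}(s)=\bigl(A_{k,\epsilon}(s),B_k(s)\bigr),\qquad
S_{i,\epsilon}(s)=\bigl(A_{k(i),\epsilon}(\gamma_i(s)),C_{e(i),\epsilon}(s)\bigr),
$$
$$
m=\frac14\sum_{k,\epsilon}d_k\,\lambda\circ R_{k,\epsilon}^{-1}+\frac14\sum_{i,\epsilon}l_i\,\lambda\circ S_{i,\epsilon}^{-1}.
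$$
The projections of $m$ are uniform on each interval of our partitions and give it the mass equal to its length. So $m$ is
doubly stochastic. A function $\theta$ is $t$-admissible if and only if, for all $k,e,\epsilon$ and almost all~$s$,
\begin{gather}
\theta(R_{k,\epsilon}(s))+\sum_{i\colon k(i)=k}\frac{l_i}{d_k}\,\theta\bigl(S_{i,\epsilon}(\gamma_i(s))\bigr)=1,\label{a1}\\
\theta(R_{k,0}(s))+\theta(R_{k,1}(s))=1,\label{a2}\\
\sum_{i\colon e(i)=e}c_i\,\theta(S_{i,0}(s))=\rho_e,\qquad
\sum_{i\colon e(i)=e}c_i\,\theta(S_{i,1}(s))=1-\rho_e.\label{a3}
\end{gather}

To prove (i), set $\bar\rho_k=d_k^{-1}\sum_{i\colon k(i)=k}l_i\rho_{e(i)}$. The function equal to $r_t(b)$ for $b>1/2$,
to $1-\bar\rho_k$ on $A_{k,0}\times B_k$ and to $\bar\rho_k$ on $A_{k,1}\times B_k$ satisfies \eqref{a1}--\eqref{a3}.

Let now $\theta$ be $t$-admissible with values in $\{0,1\}$, and set $u_k=\theta\circ R_{k,1}$. The weights $l_i/d_k$ in
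\eqref{a1} are positive and sum to~$1$. Hence all values of $\theta$ under the summation sign equal
$1-\theta(R_{k,\epsilon}(s))$. By \eqref{a2} we obtain $\theta(S_{i,0}(s))=u_{k(i)}(\gamma_i(s))$, and \eqref{a3} turns into~\eqref{sys}.
Conversely, given a solution to~\eqref{sys}, we define $\theta(a,b)$ at $a=A_{k,1}(s)$ as $u_k(s)$ for $b<1/2$ and
as $1-u_k(s)$ for $b>1/2$. At $a=A_{k,0}(s)$ we take the opposite values. Then \eqref{a1}--\eqref{a3} hold and
$\theta\circ R_{k,1}=u_k$. This gives (ii) with $Q_n=A_{k_n,1}\times B_{k_n}$.
\end{proof}

\section{Monge problems with a parameter}

Let $z\mapsto(\mu_z,\nu_z)$ be a Borel family of marginals with finite transportation costs, where $z$ runs through a Borel set
in a Polish space. The set of pairs $(z,\sigma)$ with $\sigma\in\Opt(\mu_z,\nu_z)$ is Borel (see~\cite{BM}),
and so is its part where $V(\sigma)=0$. Hence the solvability set is Souslin, and the Jankov--von Neumann theorem provides
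a selection of solutions on it. Our first main result shows that neither assertion can be improved to Borel measurability.

Consider two skew segments in $\R^3$,
$$
L_1=\{(a,0,1)\colon 0\le a\le1\},\qquad L_2=\{(0,b,-1)\colon 0\le b\le1\}.
$$
Let $\nu_t$ be the probability measure with density $1/2$ on $L_1$ and density $1-r_t(b)$ on $L_2$ with respect to length.
Clearly, $\nu_t=(1-t)\nu_0+t\nu_1$.

\begin{theorem}\label{t-space}
Let $h(x,y)=f(|x-y|)$, where $f\ge 0$ is continuous and strictly increasing on $[0,+\infty)$.

{\rm(i)} For every Souslin set $A\subset[0,1]$ there is a measure $\mu\in\PP(\R^3)$ such that the Monge problem for
$(\mu,\nu_t)$ is solvable if and only if $t\in A$.

{\rm(ii)} There is a measure $\mu\in\PP(\R^3)$ such that the Monge problem for $(\mu,\nu_t)$ is solvable for every $t\in[0,1]$,
but there is no Borel mapping $t\mapsto\sigma_t$ with $\sigma_t\in\Mon(\mu,\nu_t)$ for all~$t$. In particular, optimal
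mappings $T_t(x)$ cannot be chosen Borel measurable in~$(t,x)$.

In both cases $\mu$ does not depend on~$f$, has compact support, and is absolutely continuous with respect to length
on a countable union of smooth arcs.
\end{theorem}

In the next two theorems $h(x,y)=|x-y|^p$, where $p=1$ or $p=2$. The marginals may have atoms and singular parts.

\begin{theorem}\label{t-plane}
Let $\mu,\nu\in\PP_p(\R^2)$. If measures $\sigma_n\in\Opt(\mu,\nu)$ converge weakly to $\sigma$ and $V(\sigma_n)\to0$,
then $\sigma$ belongs to the closure of $\Mon(\mu,\nu)$. In particular, the Monge problem for $(\mu,\nu)$ is solvable if and only if
\begin{equation}\label{crit}
\inf\{V(\sigma)\colon \sigma\in\Opt(\mu,\nu)\}=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{t-borel}
The set $\mathcal{M}$ of pairs $(\mu,\nu)\in\PP_p(\R^2)\times\PP_p(\R^2)$ with a solvable Monge problem is Borel.
There is a Borel mapping $T\colon\mathcal{M}\times\R^2\to\R^2$ such that $T(\mu,\nu,\cdot)$ is an optimal mapping
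of $\mu$ to $\nu$ for every $(\mu,\nu)\in\mathcal{M}$.
\end{theorem}

By composition we obtain jointly measurable optimal mappings for any measurable family of solvable planar problems,
over an arbitrary measurable space of parameters. Embedding $\R$ into $\R^2$ and $\R^3$ into $\R^d$, and taking for $A$
a complete Souslin set, we also arrive at the following dichotomy.

\begin{corollary}
For the cost $|x-y|^p$ with $p=1$ or $p=2$, the set of pairs in $\PP_p(\R^d)\times\PP_p(\R^d)$ with a solvable Monge problem
is Borel if $d\le2$ and is a complete Souslin set if $d\ge3$.
\end{corollary}

\section{Auxiliary results and proofs}

The first theorem follows from Theorem~\ref{t-sets} and the classical fact that the points equidistant from two skew lines form a saddle.

\begin{proof}[Proof of Theorem~\ref{t-space}]
Let
$$
\Psi(a,b)=\Bigl(a,\,b,\,\frac{b^2-a^2}{4}\Bigr),\qquad (a,b)\in[0,1]^2 .
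$$
The points of $L_1$ and $L_2$ nearest to $\Psi(a,b)$ are $(a,0,1)$ and $(0,b,-1)$. They are at the same distance
from it, since $b^2+(z-1)^2=a^2+(z+1)^2$ for $z=(b^2-a^2)/4$. Given a $G_\delta$-set~$G$, we take $m$ from
Theorem~\ref{t-sets} and set $\mu=m\circ\Psi^{-1}$.

The cost of any plan in $\Pi(\mu,\nu_t)$ is at least $\int f({\rm dist}(x,L_1\cup L_2))\,\mu(dx)$. Equality holds
exactly when the conditional measures of this plan at the points $\Psi(a,b)$ have the form
$$
\theta(a,b)\,\delta_{(a,0,1)}+(1-\theta(a,b))\,\delta_{(0,b,-1)} .
$$
A measure with the first projection $\mu$ and such conditional measures has the second projection $\nu_t$ if and only if
$\theta$ is $t$-admissible. Since $t$-admissible functions exist, they correspond precisely to the optimal plans, and
$t$-admissible sets correspond to the optimal Monge measures. Therefore, the Borel mapping
\begin{equation}\label{witness}
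\sigma\mapsto\bigl(\sigma(\Psi(Q_n)\times L_1)/m(Q_n)\bigr)_{n\ge1}
\end{equation}
takes $\Mon(\mu,\nu_t)$ onto~$G_t$. Choosing $G$ with projection $A$ we obtain~(i).

For (ii) we use Novikov's example of disjoint sets $D_0,D_1\subset[0,1]$ that have Souslin complements and cannot be
separated by a Borel set (see \cite[\S35]{Ke}). Let $G=G^0\cup G^1$, where $G^i$ is a $G_\delta$-subset of
$\{(t,w)\colon w_1=i\}$ with projection $[0,1]\setminus D_i$. All sections $G_t$ are nonempty. A Borel selection
$\sigma_t\in\Mon(\mu,\nu_t)$ would give, through~\eqref{witness}, a Borel mapping $t\mapsto w(t)\in G_t$.
Then the Borel set $\{t\colon w_1(t)=1\}$ would contain $D_0$ and miss~$D_1$, which is impossible.
\end{proof}

For the planar theorems we need several known results. The first is a special case of \cite[Corollaries 4.3 and~3.6]{BM}.

\vskip .1in
{\bf Theorem A.}
{\it Let $Z$ be a Souslin space and let $z\mapsto(\mu_z,\nu_z)$ be a Borel family of marginals on $\R^d$ with finite
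transportation costs. Then there are Borel mappings $\Phi_n\colon Z\to\PP(\R^d\times\R^d)$ such that $\{\Phi_n(z)\}$ is a dense subset
of $\Opt(\mu_z,\nu_z)$ for each~$z$. Any Borel family of plans $\sigma_z$ has conditional measures $\sigma_z^x$ that are Borel in~$(z,x)$.}
\vskip .1in

The next statement collects Lyapunov's convexity theorem, Aumann's theorem~\cite{Au}, and the basic theorem on Young measures
(see~\cite{CRV}).

\vskip .1in
{\bf Theorem B.}
{\it Let $(B,\mathcal{B},\beta)$ be a complete finite measure space.

{\rm(i)} Let $\beta$ be atomless on a $\sigma$-algebra $\mathcal{A}\subset\mathcal{B}$. For every integrable $F\colon B\to\R^k$
and every $\mathcal{A}$-measurable $\bar\alpha\colon B\to[0,1]$ there is $E\in\mathcal{A}$ with $\int_EF\,d\beta=\int\bar\alpha F\,d\beta$.

{\rm(ii)} Let $\beta$ be atomless and let $b\mapsto L_b$ be a measurable family of uniformly bounded compact sets in~$\R^k$.
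For every measurable selection of the convex hulls of $L_b$ there is a measurable selection of $L_b$ with the same integral.

{\rm(iii)} Any uniformly bounded sequence of measurable mappings $B\to\R^k$ has a subsequence $\{F_n\}$ for which there is a
measurable family of probability measures $\eta_b$ such that $\psi(F_n)$ converges weakly in $L^2(\beta)$ to the function
$b\mapsto\int\psi\,d\eta_b$ for every continuous~$\psi$. For almost all~$b$, the measure $\eta_b$ is concentrated on the set of limit
points of $\{F_n(b)\}$.}
\vskip .1in

Fix $p\in\{1,2\}$ and $\mu,\nu\in\PP_p(\R^2)$. By duality (see \cite[Chapter~5]{V}), a plan in $\Pi(\mu,\nu)$ is optimal if and
only if it is concentrated on a certain closed set~$\Gamma$. For $p=2$ this is the graph of the subdifferential of a lower
semicontinuous convex function~$\varphi$. For $p=1$ we have $\Gamma=\{(x,y)\colon \varphi(x)-\varphi(y)=|x-y|\}$ with a
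$1$-Lipschitz function~$\varphi$. Set
$$
\Gamma(x)=\{y\colon(x,y)\in\Gamma\},\qquad \Gamma^{-1}(y)=\{x\colon(x,y)\in\Gamma\},
$$
$$
\Gamma_0=\{(x,y)\colon \Gamma(x)=\{y\}\ \hbox{ or }\ \Gamma^{-1}(y)=\{x\}\}.
$$
The set $\Gamma_0$ is Borel. All optimal plans have the same restriction to~$\Gamma_0$, because on one part of $\Gamma_0$ this
restriction is determined by $\mu$ and on the other by~$\nu$.

By an interval we now mean a closed convex subset of a line in~$\R^2$. A {\it cell} is a subset of $\Gamma$ which is either a product
of two intervals or has the form $\{(x,y)\in R\times R\colon x\preceq y\}$, where $R$ is an interval and $\preceq$ is one
of its two natural orders. We shall partition $\Gamma\setminus\Gamma_0$ into sets called {\it blocks}. The points of the first
and second projections of a block are called its {\it sources} and {\it targets}. A source of a block is {\it shared} if it is also a source
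of another block, and likewise for targets. The next lemma is the only place where the dimension matters.

\begin{lemma}\label{l-blocks}
There are an at most countable set $S\subset\R^2$ and a Borel mapping $\xi$ from $\Gamma\setminus\Gamma_0$ to a standard Borel
space $B$ whose nonempty level sets {\rm(}the blocks{\rm)} have the following properties.

{\rm(a)} Every block is contained in a cell.

{\rm(b)} A point outside $S$ is a source of at most two blocks and a target of at most two blocks. Two different blocks with a common
source outside $S$ have no common targets.

{\rm(c)} With countably many exceptions, each block has at most one shared source and at most one shared target.
An exceptional block has at most countably many of them.
\end{lemma}

\begin{proof}
We take for $B$ the space of closed subsets of $\R^2\times\R^2$ with the Effros Borel structure (see \cite[\S12]{Ke}), and
the value of $\xi$ will be the cell indicated below. Since $\Gamma$ is $\sigma$-compact, the closed sets $\Gamma(x)$ and $\Gamma^{-1}(y)$
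are Borel functions of $x$ and~$y$.

Let $p=1$. A transport ray is a maximal nondegenerate interval along which $\varphi$ decreases with unit speed. If
$(x,z),(z,y)\in\Gamma$, then $(x,y)\in\Gamma$ and $z\in[x,y]$. Hence two different rays can meet only at a point which is initial for both
or terminal for both. Let $S$ be the set of points lying on at least three rays. For $z\in S$ take short pieces of three
rays at $z$ that do not reach their other ends. The resulting triods are disjoint for different~$z$. By Moore's theorem \cite{Mo},
any family of disjoint triods in the plane is at most countable, hence so is~$S$.

The set $\Gamma_0$ consists of the pairs $(x,x)$ such that $x$ is not interior to a ray. For $(x,y)\in\Gamma\setminus\Gamma_0$,
the point $z=(x+y)/2$ is interior to the unique ray $R=\Gamma^{-1}(z)\cup\Gamma(z)$ containing $x$ and~$y$. Let $\xi(x,y)$ be the
cell of this ray. The sources of the block are the non-terminal points of $R$, and its targets are the non-initial points.
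This gives (a)--(c).

Let $p=2$. The sets $\Gamma(x)$ and $\Gamma^{-1}(y)$ are convex. By monotonicity, $I\times J\subset\Gamma$ implies that
$I-I$ is orthogonal to $J-J$. Moreover,
\begin{equation}\label{face}
y\in{\rm ri}\,\Gamma(x)\quad\Longrightarrow\quad \Gamma^{-1}(y)\times\Gamma(x)\subset\Gamma,
\end{equation}
where ${\rm ri}$ is the relative interior. Indeed, for $x'\in\Gamma^{-1}(y)$ the function $\varphi^*-\langle x',\cdot\rangle$, where
$\varphi^*$ is the conjugate of~$\varphi$, is affine on $\Gamma(x)$ and attains its global minimum at~$y$. So it is minimal on all of~$\Gamma(x)$.
The same is true with the roles of $x$ and $y$ interchanged. In particular, if $y$ is an interior point of $\Gamma(x)$ in~$\R^2$,
then $\Gamma^{-1}(y)=\{x\}$. Hence the interiors of the sets $\Gamma(x)$ are disjoint, and the set $S$ of points $z$ for which $\Gamma(z)$
or $\Gamma^{-1}(z)$ is two-dimensional is at most countable.

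Call $I\times J\subset\Gamma$ a rectangle if $I=\Gamma^{-1}(y)$ and $J=\Gamma(x)$ for some $x,y$ and both sets are one-dimensional.
If $x'\in I$ and $\Gamma(x')$ is one-dimensional, then $\Gamma(x')=J$, as follows from \eqref{face} applied to $x'$ and a point of ${\rm ri}\,J$.
This covers all $x'\in I\setminus S$ and, by \eqref{face} and orthogonality, all $x'\in{\rm ri}\,I$. The same holds for the points of~$J$.
So a rectangle is determined by any point of $I\setminus S$, of $J\setminus S$, of ${\rm ri}\,I$, or of ${\rm ri}\,J$.
If $x'\in I$ and $\Gamma(x')$ is two-dimensional, then $J$ lies in the boundary of~$\Gamma(x')$. This boundary contains at most countably many
nondegenerate intervals with disjoint relative interiors. Hence $I\cup J$ meets $S$ for at most countably many rectangles.

We take for blocks the disjoint sets $(I\times J)\setminus(S\times S)$, with the cells $I\times J$, and all remaining
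points of $\Gamma\setminus\Gamma_0$, each being its own cell. A point $x\in I\setminus S$ is a source of only one block.
If $x\notin S$ lies in no~$I$, then by \eqref{face} any pair $(x,y)\in\Gamma\setminus\Gamma_0$ has for $y$ an endpoint of the
interval $\Gamma(x)$, and this pair is a block. The same applies to targets, which gives (a)--(c). Finally, $\xi$ is Borel.
Indeed, for $x\notin S$ with one-dimensional $\Gamma(x)$ one can pick $y'\in{\rm ri}\,\Gamma(x)$ in a Borel way.
Then $x$ lies in some $I$ exactly when $\Gamma^{-1}(y')\ne\{x\}$, and the rectangle is $\Gamma^{-1}(y')\times\Gamma(x)$.
Pairs with $y\notin S$ are treated symmetrically.
\end{proof}

\begin{lemma}\label{l-cell}
Let measures $\kappa_n$ on $\R^2\times\R^2$ converge weakly to~$\kappa$, let their projections be dominated by a fixed measure~$\zeta$,
and let $V(\kappa_n)\to0$.

{\rm(i)} For every~$x$, the restriction of $\kappa$ to $\{x\}\times\R^2$ is a multiple of a Dirac measure, and the restrictions
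of $\kappa_n$ converge to it in variation.

{\rm(ii)} If all $\kappa_n$ are concentrated on one cell, then $\kappa$ is a weak limit of Monge measures on this cell that have
the same projections as $\kappa$ and agree with $\kappa$ on every set $\{x\}\times\R^2$.
\end{lemma}

\begin{proof}
(i) The restrictions, regarded as measures $\omega_n$ on~$\R^2$, converge weakly to the restriction $\omega$ of~$\kappa$. We can assume
that $\omega\ne0$. There are points $y_n$ with $\int\varrho(y,y_n)\,\omega_n(dy)\to0$. They are bounded by tightness, so
$\omega$ is concentrated at their limit point~$y_0$. Since $\omega_n\le\zeta$, the measures $\omega_n$ are uniformly small on small punctured
neighborhoods of~$y_0$. This yields convergence in variation.

(ii) We keep $\kappa$ over the atoms of its first projection, where it is a Monge measure by~(i). So we can assume that the first
projection is atomless. Partition the line containing it into sets $I_j$ of diameter at most~$\delta$. Replace the restriction of $\kappa$ to
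$I_j\times\R^2$ by the Monge measure with the same projections given by the increasing rearrangement. If the cell is $\{x\preceq y\}$, then
the second of these projections stochastically dominates the first, so the new measure is again concentrated on the cell.
The integral of a bounded $1$-Lipschitz function changes by at most $2\delta\|\kappa\|$. It remains to let $\delta\to0$.
\end{proof}

By Lemma~\ref{l-blocks}, the blocks are linked in chains. In the next proof we show that along each chain a sequence of almost
Monge plans can oscillate between only two states, and then choose one of these states measurably.

\begin{proof}[Proof of Theorem~\ref{t-plane}]
The last assertion follows from the first one by the compactness of $\Opt(\mu,\nu)$. Fix $\varepsilon>0$ and a bounded continuous mapping
$g\colon\R^2\times\R^2\to\R^k$. We shall find $\tau\in\Mon(\mu,\nu)$ with $|\int g\,d\tau-\int g\,d\sigma|\le C\varepsilon$, where
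$C$ does not depend on~$\varepsilon$. Passing to a subsequence, we take continuous mappings $T_n$ with
\begin{equation}\label{sum}
\sum_n\int\varrho(y,T_n(x))\,\sigma_n(dxdy)<\infty .
\end{equation}

{\it Step 1. Removing $\Gamma_0$.}
Let $\sigma_0$ be the common restriction of all optimal plans to~$\Gamma_0$, and let $X_0$ be the set where the density of its first
projection with respect to $\mu$ is positive. Since $\sigma_0\le\sigma_n$, it follows from \eqref{sum} that $\sigma_0$ is concentrated on the graph
of a mapping $T_0$ and $T_n\to T_0$ $\mu$-a.e. on~$X_0$. Hence, by \eqref{sum} again, the restriction of $\sigma$ to $X_0\times\R^2$ is
concentrated on this graph, and therefore on~$\Gamma_0$. As $\sigma$ is optimal, this restriction equals~$\sigma_0$. So the first projection of
$\sigma_0$ is $\mu|_{X_0}$. We can now subtract the Monge measure $\sigma_0$ from all plans, and its projections from $\mu$ and~$\nu$.
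Thus, we assume from now on that $\sigma_n(\Gamma_0)=0$.

{\it Step 2. Disintegration over the blocks.}
By Lemma~\ref{l-cell}(i), passing to a subsequence we can assume that
\begin{equation}\label{sumS}
\sum_n\bigl\|(\sigma_n-\sigma)|_{S\times\R^2}\bigr\|<\infty .
\end{equation}
Let $\beta$ be the least upper bound of the measures $\sigma_n\circ\xi^{-1}$. It is finite. Indeed, for any disjoint Borel sets $E_n\subset B$,
the sources outside $S$ contribute at most $2$ to the sum $\sum_n\sigma_n(\xi^{-1}(E_n))$ by property~(b), and the contribution of $S$ is
bounded by~\eqref{sumS}. Identifying blocks with their labels $b\in B$, we write
$$
\sigma_n=\int_B\sigma_n^b\,\beta(db),
$$
where $\sigma_n^b$ is concentrated on the block $b$ and $\|\sigma_n^b\|\le1$. By \eqref{sum}, for almost all~$b$
\begin{equation}\label{fib}
\int\varrho(y,T_n(x))\,\sigma_n^b(dxdy)\to0 .
\end{equation}

Let $B_1$ be the set of atoms of~$\beta$. By a diagonal argument we can assume that for each $b\in B_1$ the measures $\sigma_n^b$ converge weakly
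to some~$\kappa^b$. Lemma~\ref{l-cell}(ii) gives a Monge measure $\tau^b$ on $\Gamma$ that has the same projections as $\kappa^b$,
agrees with $\kappa^b$ on all sets $\{x\}\times\R^2$, and satisfies $|\int g\,d\tau^b-\int g\,d\kappa^b|\le\varepsilon$.
If $x$ is an atom of~$\mu$, then the restrictions of $\sigma_n$ to $\{x\}\times\R^2$ converge in variation to a point mass. The block
containing this point belongs to~$B_1$. So $\int_{B_1}\tau^b\,\beta(db)$ sends the whole mass of $x$ to one point.

{\it Step 3. The remaining blocks.}
Let $B_0$ be obtained from $B$ by removing $B_1$ and the exceptional blocks. Then $\beta$ is atomless on~$B_0$. For $b\in B_0$ let $x_b$ and $y_b$ be
the shared source and the shared target, and set
$$
P_n(b)=\sigma_n^b(\{x_b\}\times\R^2),\qquad Q_n(b)=\sigma_n^b(\R^2\times\{y_b\}).
$$
If there is no such point, the corresponding number is zero. The mappings $b\mapsto x_b$ and $b\mapsto y_b$ have Souslin graphs, and we work with the
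completion of~$\beta$. A source that is not shared determines its block. Hence, outside~$x_b$, the first projection of $\sigma_n^b$
is obtained by disintegrating $\mu$ and does not depend on~$n$. The same applies to targets. So for almost all $b\in B_0$ the projections of $\sigma_n^b$ are
\begin{equation}\label{marg}
\mu^b+P_n(b)\delta_{x_b}\quad\hbox{and}\quad \nu^b+Q_n(b)\delta_{y_b}
\end{equation}
with fixed measures $\mu^b$ and~$\nu^b$. In particular, $P_n(b)-Q_n(b)$ does not depend on~$n$.

The blocks in $B_1$ have only countably many shared points. By~(b), almost no block in $B_0$ has one of them as a shared point outside~$S$.
Therefore, the image of the measure $P_n\cdot\beta$ on $\{b\in B_0\colon x_b\notin S\}$ under the mapping $b\mapsto x_b$ does not depend on~$n$.
This mapping is at most two-to-one. Disintegrating $\beta$ with respect to it, we obtain the following for almost all $b$ with $x_b\notin S$.
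Either $P_n(b)$ does not depend on~$n$, or
\begin{equation}\label{two}
\omega P_n(b)+\omega'P_n(b')=c\quad\hbox{for all $n$},
\end{equation}
where $b'\in B_0$ is the other block with the source~$x_b$, the numbers $\omega,\omega'>0$ are the conditional probabilities of $b$ and~$b'$, and $c$
does not depend on~$n$. In the second case we call $b$ and $b'$ {\it linked}. The same alternative holds for $Q_n$ and targets outside~$S$,
and we use the same word. Since $\omega,\omega'>0$, the blocks linked to those in a null set again form a null set.

Let $D$ be the set of $b\in B_0$ for which $\{P_n(b)\}$ diverges. If $x_b\in S$, then $P_n(b)\to0$ a.e. by~\eqref{sumS} and Step~2.
So \eqref{two} holds for almost all $b\in D$. We claim that then
$$
\min(P_n(b),P_n(b'))\to0 .
$$
Otherwise, by \eqref{fib} and~\eqref{marg}, both measures $\nu^b+\delta_{y_b}$ and $\nu^{b'}+\delta_{y_{b'}}$ would be bounded away from zero on
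a sequence of balls with radii tending to zero and centers among the points~$T_n(x_b)$. These measures would then have a common atom,
while $b$ and $b'$ have no common targets by~(b). It follows that $P_n(b)\in[0,c/\omega]$ and that the limit points of
this sequence are exactly $0$ and~$c/\omega$.

For $b\in D$ consider the two sequences $\{\omega P_n(b)/c\}$ and $\{1-\omega P_n(b)/c\}$, and let $\{\alpha_n(b)\}$ be the lexicographically smaller one.
For $b\in B_0\setminus D$ set $\alpha_n(b)=0$. The functions $\alpha_n$ take values in $[0,1]$, and $\{\alpha_n(b)\}$ has no limit points other than $0$ and~$1$.
The key observation is that
\begin{equation}\label{inv}
\alpha_n(b)=\alpha_n(b')\quad\hbox{for all $n$, if $b$ and $b'$ are linked.}
\end{equation}
Indeed, whether the link is through a source or a target, $P_n(b')$ is a nonconstant affine function of $P_n(b)$ with coefficients independent of~$n$.
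So either both sequences converge, or their normalizations are equal or sum to~$1$.

There are measurable functions $P^0,P^1,Q^0,Q^1$ on $B_0$ such that
\begin{equation}\label{PQ}
P_n-(1-\alpha_n)P^0-\alpha_nP^1\to0,\qquad Q_n-(1-\alpha_n)Q^0-\alpha_nQ^1\to0\quad\hbox{a.e.}
\end{equation}
On $D$ they are the two limit points, and outside $D$ they are the limits.

{\it Step 4. Choosing a state for each chain.}
Join two blocks in $B_0$ if they have a common source or a common target outside~$S$. Each block is joined to at most one block through its source
and to at most one through its target. So the components of this graph are paths (possibly infinite) and cycles, and each component has at most two
shared targets in~$S$. Grouping the components according to the set of these targets, we partition $B_0$ into countably many sets~$W_j$.
They are measurable, because for each $y\in S$ the blocks connected to a block with $y_b=y$ form a Souslin set.
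Let $\mathcal{A}$ be the $\sigma$-algebra generated by all $W_j$ and~$\alpha_n$. By~\eqref{inv}, every $\mathcal{A}$-measurable function takes
equal values on linked blocks.

Let $w_n(b)=\int g\,d\sigma_n^b$. Keeping the functions $\alpha_n$ already defined, we pass to a subsequence for the last time. We arrange that $\alpha_n$
converges on each atom of $\beta$ on $\mathcal{A}$ and that the pairs $(\alpha_n,w_n)$ generate measures $\eta_b$ as in Theorem~B(iii).
For $i=0,1$ let $L_b^i$ be the compact set of those $w$ for which $(i,w)$ is a limit point of $(\alpha_n(b),w_n(b))$. The weak limit $\bar\alpha$
of $\alpha_n$ has an $\mathcal{A}$-measurable version, and $\bar\alpha(b)=\eta_b(\{1\}\times\R^k)$. The weak limit of $w_n$ is
$$
(1-\bar\alpha)w^0+\bar\alpha w^1,
$$
where $w^i(b)$ is the conditional mean of $w$ under $\eta_b$ given that the first coordinate is~$i$. It belongs to the convex hull of $L_b^i$
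if this condition has positive probability, and otherwise we set $w^i(b)=0$.

On the set $N=\{0<\bar\alpha<1\}$ the measure $\beta$ is atomless on~$\mathcal{A}$. We apply Theorem~B(i) on each $N\cap W_j$ to the vector
function consisting of $w^1-w^0$ and the functions $(Q^1-Q^0)I_{\{y_b=y\}}$ for the at most two points $y\in S$ occurring in~$W_j$. This gives an
$\mathcal{A}$-measurable function $\alpha\colon B_0\to\{0,1\}$, equal to $\bar\alpha$ outside~$N$, such that
\begin{equation}\label{ly}
\int_{B_0}w^{\alpha}\,d\beta=\lim_n\int_{B_0}w_n\,d\beta,\qquad
\int_{\{y_b=y\}}Q^{\alpha}\,d\beta=\lim_n\int_{\{y_b=y\}}Q_n\,d\beta
\end{equation}
for all $y\in S$. By Theorem~B(ii) there is a measurable selection $w(b)\in L_b^{\alpha(b)}$ with the same integral as~$w^\alpha$.

For almost every $b\in B_0$ there is a subsequence, depending on~$b$, along which $(\alpha_n(b),w_n(b))\to(\alpha(b),w(b))$ and the measures
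$\sigma_n^b$ converge weakly. Lemma~\ref{l-cell} applies to it by \eqref{fib} and~\eqref{marg}. Hence there is a Monge measure $\tau^b$ on $\Gamma$ with projections
$$
\mu^b+P^{\alpha(b)}(b)\delta_{x_b}\quad\hbox{and}\quad \nu^b+Q^{\alpha(b)}(b)\delta_{y_b}
$$
such that $|\int g\,d\tau^b-w(b)|\le\varepsilon$. With Borel versions of all the data, these conditions define a Borel set of pairs $(b,\tau^b)$.
So by the Jankov--von Neumann theorem $\tau^b$ can be chosen measurable in~$b$.

{\it Step 5. Conclusion.}
Let $\tau=\int_B\tau^b\,\beta(db)$. This measure is concentrated on~$\Gamma$, and by Step~2 and \eqref{ly}
$$
\Bigl|\int g\,d\tau-\int g\,d\sigma\Bigr|\le\varepsilon\beta(B).
$$
Let us check that the projections of $\tau$ are the setwise limits of those of~$\sigma_n$, hence equal $\mu$ and~$\nu$. For the integral over $B_1$
this follows by dominated convergence. Consider the integral over~$B_0$. On the points that are not shared nothing has changed. If $b$ and $b'$
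are linked, then by \eqref{inv} the values chosen for them are limits along one and the same subsequence. So \eqref{two} and its analog for targets
are preserved, which settles the shared points outside~$S$. For shared sources in $S$ we have $P^\alpha=\lim P_n=0$, and for shared
targets in $S$ we use~\eqref{ly}. Thus, $\tau\in\Opt(\mu,\nu)$.

Finally, $\tau$ is a Monge measure. Over the atoms of $\mu$ this was seen in Step~2. Almost every other source is used by only one of the
Monge measures~$\tau^b$. For shared sources this follows from the relation $\min(P_n(b),P_n(b'))\to0$, whose proof applies to every
pair of blocks linked through a source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-borel}]
We apply Theorem~A to $Z=\PP_p(\R^2)\times\PP_p(\R^2)$ and write $z=(\mu,\nu)$. Fix a complete metric and a countable base $\mathcal{U}$ in
$\PP(\R^2\times\R^2)$. We claim that an open set $U$ meets $\Mon(z)$ if and only if there is $U'\in\mathcal{U}$ with $\overline{U'}\subset U$ such that
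\begin{equation}\label{hit}
\forall\,k\ \ \exists\,n\colon\quad \Phi_n(z)\in U',\quad V(\Phi_n(z))<1/k .
\end{equation}
Indeed, if $\tau\in U\cap\Mon(z)$, we take $U'\ni\tau$. Then the open sets $U'\cap\{V<1/k\}$ meet $\Opt(z)$, hence contain points~$\Phi_n(z)$.
Conversely, \eqref{hit} gives optimal plans $\sigma_k$ with $V(\sigma_k)\to0$ that have a limit point in~$\overline{U'}$, and Theorem~\ref{t-plane} applies.
Therefore, all sets $\{z\colon U\cap\Mon(z)\ne\emptyset\}$ are Borel. In particular, $\mathcal{M}$ is Borel.

Let $U_0(z)$ be the whole space. For $z\in\mathcal{M}$ let $U_k(z)$ be the first set in $\mathcal{U}$ that meets $\Mon(z)$, has diameter less than~$1/k$, and
has closure contained in the open set $U_{k-1}(z)\cap\{V<1/k\}$. By induction, such a set exists and its number is a Borel function of~$z$.
The closures of these sets have a single common point~$\tau_z$, which is a Borel function of~$z$. We have $V(\tau_z)=0$, and
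$\tau_z\in\Opt(z)$ since this set is closed. By Theorem~A there are conditional measures $\tau_z^x$ that are Borel in~$(z,x)$.
We set $T(z,x)=y$ if $\tau_z^x=\delta_y$, and $T(z,x)=0$ if $\tau_z^x$ is not a Dirac measure.
\end{proof}

\begin{remark}
\rm
(i) In every dimension the infimum in \eqref{crit} equals $\inf_nV(\Phi_n(z))$, so it is a Borel function of the marginals. If the set $A$ in
Theorem~\ref{t-space} is not Borel, then this infimum vanishes for some $t\notin A$. Hence the criterion \eqref{crit} fails in~$\R^3$.

(ii) The proof of Theorem~\ref{t-plane} uses the cost function only through the description of optimal plans by $\Gamma$ and through Lemma~\ref{l-blocks}.
We do not know whether the planar theorems remain valid for the costs $|x-y|^p$ with $p\ne1,2$.
\end{remark}

\end{document}
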